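\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\ol}{\overline}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gl}{Gl}
\DeclareMathOperator{\Indec}{Indec}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Linear growth of indecomposable summands]
{Linear growth of indecomposable summands\\ of cohomologies of curves}
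\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with a non-cyclic $p$-Sylow subgroup. Garnek proved
that in characteristic $p>2$ infinitely many indecomposable $k[G]$-modules occur
in the Hodge and de Rham cohomology of curves. We measure how many. In every
characteristic, the summands of dimension at most $n$ depend on $O(n)$
parameters, whereas the modules over a wild algebra require quadratically many.
For the Hodge cohomology, linear growth is attained exactly when $k[G]$ is wild.
For the de Rham cohomology it is attained whenever some $p$-subgroup of $G$ needs
three generators. For every wild $k[G]$ both theories give infinitely many
summands in each of infinitely many dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p>0$ and let $G$ be a
finite group. The size of the set $\Indec(k[G])$ of isomorphism classes of finite
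dimensional indecomposable $k[G]$-modules is governed by a $p$-Sylow subgroup $S$
of $G$. The algebra $k[G]$ has finite type if $S$ is cyclic. It is tame if $p=2$
and $S$ is dihedral (the Klein group included), semidihedral or generalized
quaternion, and it is wild in all other cases, cf.~\cite{BD}. The difference
between the last two types is seen by counting parameters. For a tame algebra,
the indecomposable modules of dimension at most $n$ lie in finitely many
one-parameter families. For a wild one the number of parameters grows like $n^2$,
as it does for pairs of matrices up to conjugation.

Curves with an action of $G$ provide two subsets of $\Indec(k[G])$. Following
Garnek~\cite{Ga}, for $\star\in\{Hdg,dR\}$ we write $\Indec^\star(k[G])$ for the
set of indecomposable direct summands of the modules $H^1_\star(X)$, where $X$
runs over the smooth projective connected curves over $k$ with an action of $G$.
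Here $H^1_{Hdg}(X):=H^0(X,\Omega_X)\oplus H^1(X,\mc O_X)$. The main theorem
of~\cite{Ga} says that both sets are infinite if $p>2$ and $S$ is not cyclic. It
is proved with one-parameter families of $k[\ZZ/p\times\ZZ/p]$-modules of
dimension less than $p^2$. Garnek asks what happens for $p=2$, and whether the
dimensions of the summands are unbounded \cite[Questions~1.2 and~1.3]{Ga}. For
$p=2$, Hodge summands of unbounded dimension were found by Bleher and
Camacho~\cite{BC} for the Klein group and by Bleher and Bustos
Gonzalez~\cite{BB} for $A_4$. None of these results decides the problem that
motivates~\cite{Ga}, which we phrase as follows.

\begin{Question}\label{q:main}
Are the sets $\Indec^\star(k[G])$ wild when $k[G]$ is wild? On how many
parameters do their members depend?
\end{Question}

\noindent A \emph{family} of $k[G]$-modules is a vector bundle with a linear
action of $G$ over a possibly disconnected $k$-variety $T$. Let $\mu^\star_G(n)$
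be the least value of $\dim T$ for a family whose fibers include all members of
$\Indec^\star(k[G])$ of dimension at most $n$. We say that $\mu_G^\star$
\emph{grows linearly} if $cn\le\mu^\star_G(n)\le Cn$ for some $c,C>0$ and all
large $n$.

\begin{mainthm}
Let $k$ be an algebraically closed field of characteristic $p>0$, let $G$ be a
finite group with a $p$-Sylow subgroup $S$ and let $\star\in\{Hdg,dR\}$.
\begin{enumerate}
\item We have $\mu^\star_G(n)\le 2p\,(\#G)^2\cdot n$ for all $n$. If $S$ is not
cyclic, infinitely many indecomposable $k[G]$-modules belong to neither
$\Indec^{Hdg}(k[G])$ nor $\Indec^{dR}(k[G])$.
\item The function $\mu_G^{Hdg}$ grows linearly if and only if $k[G]$ is wild. In
particular, it grows linearly if $p>2$ and $S$ is not cyclic.
\item The function $\mu_G^{dR}$ grows linearly if some subgroup of $S$ cannot be
generated by two elements.
\item Suppose that $k[G]$ is wild, or that $\star=Hdg$ and $S$ is not cyclic. Then
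for infinitely many $n$ the set $\Indec^\star(k[G])$ contains infinitely many
modules of dimension $n$.
\end{enumerate}
\end{mainthm}

Thus the summands coming from curves never have the quadratic growth of a wild
problem. By~(2), the Hodge summands for a wild group are not tame either.
Part~(4) answers \cite[Question~1.3]{Ga} positively for all $p>2$. For $p=2$ it
answers both questions of~\cite{Ga} positively for the Hodge cohomology, and also
for the de Rham cohomology when $k[G]$ is wild.

Here is the idea of the proof. Apart from finitely many modules, the summands of
$H^1_\star(X)$ come from local modules attached to the ramification points.
Decompositions of this kind were proposed by Garnek and proved by him for
$p$-group covers under additional hypotheses \cite{Ga1,Ga2}. We prove the version
that we need directly. A discrete valuation ring acts on each local module with
bounded rank. This forces the summands to have many endomorphisms, and a tangent
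space computation gives~(1).

For the lower bounds we use covers of $k((x))$ whose equations involve two power
series. Linear equations with coefficients in the group ring recover the
multiplication by either series on certain subquotients of the local module. For
one series this produces long Jordan blocks, as in~\cite{BC}. If the subquotients
overlap suitably, one also recovers many terms of the expansion of one series in
terms of the other. These terms are our parameters. As in~\cite{Ga}, we work
first with a few small groups and then pass to $G$.

We do not determine the growth of $\mu^{dR}_G$ for all wild groups. The first
case not covered by~(3) is the following.

\begin{Question}
Is $\mu^{dR}_G$ bounded for $G=\ZZ/p\times\ZZ/p$ and $p>2$?
\end{Question}

\subsection*{Outline of the paper}
Section~\ref{sec:notation} introduces the local modules and linear formulas. The
upper bound is proved in Section~\ref{sec:upper}. Section~\ref{sec:holo} treats
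differentials for the groups $\ZZ/p\times\ZZ/p$ and $\ZZ/4\times\ZZ/2$.
Section~\ref{sec:dR} concerns a second family of covers, suited to the de Rham
cohomology. Section~\ref{sec:proof} passes to arbitrary groups and completes the
proof.

\section{Notation and preliminaries}\label{sec:notation}
Let $H$ be a finite group. We put $\tr_H:=\sum_{h\in H}h$ and
$\sigma_0:=\sigma-1$ for $\sigma\in H$. Modules may have infinite dimension,
but indecomposable modules are understood to be finite dimensional. Recall that
projective and injective $k[H]$-modules coincide. An indecomposable module has a
local endomorphism ring. Hence, if it is a summand of $M_1\oplus M_2$, it is a
summand of $M_1$ or of $M_2$.

Let $K:=k((x))$ and $\eps:=x^{p^2}$. An \emph{$H$-extension} is a Galois field
extension $L/K$ with group $H$. We write $\mc O_L$, $\mf m_L$, $\ord_L$ for the
valuation ring of $L$, its maximal ideal and the normalized valuation, and $d_L$
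for the exponent of the different of $L/K$. For a uniformizer $t$ of $L$ let
$\Omega_L:=L\,dt$ and $\Omega_L^{\log}:=\mc O_L\,dt/t$. We measure forms
logarithmically: $\ord_L(f\,dt/t):=\ord_L(f)$. Then
$\ord_L(dx/x)=d_L-\#H+1$. If $L=K(y)$, where $y^p-y\in K$ and $\ord_L(y)=-m<0$ is
prime to $p$, then $d_L=(p-1)(m+1)$ and each $\sigma_0$ raises the order of
functions and forms by at least $m$, cf.~\cite[Chapter~IV]{Se}. For every
$H$-extension and $\omega\in\Omega_L$ we have
\begin{equation}\label{eqn:trace}
\ord_K(\tr_H\omega)\ge\ord_L(\omega)/\#H,\qquad
\tr_H\Omega_L^{\log}=\Omega_K^{\log}.
\end{equation}
Indeed, if $\ord_K(\tr_H\omega)=i$, then $x^{-i}\omega$ has a non-zero residue,
since the trace preserves residues. This gives the inequality. The equality
follows, because $\tr_H(dt/t)$ is the logarithmic derivative of a uniformizer
of $K$.

Put $\partial:=d$ if $\star=dR$ and $\partial:=0$ if $\star=Hdg$. The \emph{local
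module} of $L$ is
\[
\mc M^\star(L):=\frac{L\oplus\Omega_L^{\log}}{\{(f,\partial f):f\in\mf m_L\}}.
\]
We write $[f,\omega]$ for the class of $(f,\omega)$. This is a module over
$R[H]$, where $R:=k[[x^p]]$. There is an exact sequence, which splits for
$\star=Hdg$:
\begin{equation}\label{eqn:local}
0\to\Omega_L^{\log}\to\mc M^\star(L)\to L/\mf m_L\to0.
\end{equation}

We distinguish modules by means of the positive primitive formulas of model
theory (see~\cite{Pr}), which we simply call formulas. A \emph{formula} $\Psi$ is
a finite system of homogeneous linear equations with coefficients in $k[H]$, with
some unknowns marked. For a $k[H]$-module $M$, the space $\Psi(M)$ consists of
the values of the marked unknowns in the solutions of the system in $M$. Such
spaces are called \emph{definable}. The functor $\Psi$ commutes with arbitrary
direct sums.

A \emph{family of formulas} $(\Psi_\phi)_{\phi\in k^e}$, $e\ge1$, is a system with
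one marked unknown whose coefficients depend polynomially on $\phi$. We say that
$M$ \emph{singles out}~$\phi$ if
\[
\Psi_\phi(M)\not\subset\sum_{\psi\ne\phi}\Psi_\psi(M).
\]
A direct sum singles out $\phi$ if and only if one of its terms does. A module of
finite dimension singles out only finitely many $\phi$, since vectors witnessing
this for distinct $\phi$ are linearly independent.

\section{The upper bound}\label{sec:upper}
Define the \emph{width} of an indecomposable $k[G]$-module $N$ as the least $r$
such that every $\End_{k[G]}(N)$-submodule of $N$ is generated by $r$ elements.
The upper bound rests on the following restriction.

\begin{Theorem}\label{thm:width}
All but finitely many members of $\Indec^\star(k[G])$ have width at most
$2p\cdot\#G$.
\end{Theorem}

We first relate $H^1_\star(X)$ to the local modules. For $P\in X(k)$ let $L_P$ be
the completion of $k(X)$ at $P$ and let $G_P$ be the stabilizer of $P$.

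\begin{Proposition}\label{prop:decomposition}
Let $G$ act faithfully on a curve $X$. Let $D\subset X(k)$ be a non-empty finite
$G$-stable set containing all ramification points. Then
$H^1_\star(X)=M'\oplus M''$, where the indecomposable summands of $M''$ lie in a
finite set depending only on $G$, and
\[
M'\oplus(\textrm{projective})\cong
\bigoplus_{P\in D/G}\Ind_{G_P}^G\mc M^\star(L_P)\oplus(\textrm{projective}).
\]
\end{Proposition}

\begin{proof}
View $D$ as a reduced divisor. For $D_1,D_2\in\{0,D\}$ let $\mathbb H(D_1,D_2)$ be
the first hypercohomology of $\partial:\mc O_X(-D_1)\to\Omega_X(D_2)$. It is an
extension of $H^1(\mc O_X(-D_1))$ by $H^0(\Omega_X(D_2))$, and
$\mathbb H(0,0)=H^1_\star(X)$. On \v{C}ech cocycles define
\[
F(\omega_i,f_{ij}):=(0,f_{ij}^p),\qquad V(\omega_i,f_{ij}):=(\mc C\omega_i,0),
\]
where $\mc C$ is the Cartier operator. These semilinear operators commute with
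$G$ and satisfy $FV=VF=0$. By Fitting's lemma $\mathbb H(D_1,D_2)$ is the direct sum
of three submodules. On the first one $V$ is bijective; it is the semisimple part
$H^0(\Omega_X(D_2))^{ss}$ for $\mc C$. On the second one $F$ is bijective; by Serre
duality it is dual to $H^0(\Omega_X(D_1))^{ss}$. On the third one, the
\emph{nilpotent part}, both operators are nilpotent. Let $M'$ be the nilpotent
part of $\mathbb H(0,0)$ and let $M''$ be the sum of the other two.

Nakajima's theorem \cite[Theorem~1]{Na} states that $H^0(\Omega_X(D))^{ss}$ is free
over $k[G]$ when $G$ is a $p$-group and $D$ is as above. Restricting to a Sylow
subgroup, we see that it is projective in general. Residues give an exact
sequence
\[
0\to H^0(\Omega_X)^{ss}\to H^0(\Omega_X(D))^{ss}\to I_D\to0,\qquad
I_D:=\ker(k^D\xrightarrow{\ \sum\ }k).
\]
Let $D_0\subset D$ consist of one orbit of each isomorphism type occurring in
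$D$. An equivariant retraction $D\to D_0$ shows that
$I_D\cong I_{D_0}\oplus k^{D\setminus D_0}$. Hence the indecomposable summands of
$I_D$ lie in a finite set depending only on $G$. By Schanuel's lemma the same
holds for $H^0(\Omega_X)^{ss}$, and thus for $M''$.

The map $\mathbb H(D,0)\to\mathbb H(0,0)$ is onto and $F$ is bijective on its kernel
$k^D/k$. The map $\mathbb H(D,0)\to\mathbb H(D,D)$ is injective and $V$ is bijective on
its cokernel $I_D$. So both maps are isomorphisms on the nilpotent parts, and
$\mathbb H(D,D)\cong M'\oplus(\textrm{projective})$.

Let $U:=X\setminus D$ and consider the complex
\[
\mc O_X(U)\longrightarrow\Omega_X(U)\oplus\bigoplus_{P\in D}\mc M^\star(L_P)
\longrightarrow\bigoplus_{P\in D}\Omega_{L_P}
\]
with the maps $f\mapsto(\partial f,[f,0])$ and
$(\omega,[f_P,\omega_P])\mapsto(\omega-\partial f_P+\omega_P)$. Its quotient by the
acyclic subcomplex $\bigoplus\Omega_{L_P}^{\log}\to\bigoplus\Omega_{L_P}^{\log}$ is the
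complex obtained by resolving $\mc O_X(-D)$ and $\Omega_X(D)$ by principal parts
along $D$. Hence its cohomology groups are $0$, $\mathbb H(D,D)$, $0$. Since $G$
acts freely on the affine curve $U$, the ring $\mc O_X(U)$ contains an element of
trace~$1$. By Higman's criterion $\mc O_X(U)$, $\Omega_X(U)$ and
$\bigoplus\Omega_{L_P}$ are projective, hence also injective. Therefore the middle
term of the complex is the direct sum of $\mathbb H(D,D)$ and the two outer terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
As $G$ has finitely many quotients, we may consider only faithful actions. By
Proposition~\ref{prop:decomposition}, it suffices to treat an indecomposable
summand $N$ of $M:=\Ind_H^G\mc M^\star(L)$, where $H\subset G$ and $L$ is an
$H$-extension. The $R$-module $M$ is a subquotient of a vector space of dimension
$r:=2p\cdot\#G$ over the fraction field of $R$. Since $R$ is a valuation ring,
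among any $r+1$ elements of $M$ one is an $R$-linear combination of the others.
Let $\pi:M\to N$ be an equivariant projection. For $a\in R$ the map
$y\mapsto\pi(ay)$ lies in $\End_{k[G]}(N)$. Thus among any $r+1$ elements of $N$
one is an $\End_{k[G]}(N)$-linear combination of the others.
\end{proof}

\begin{Corollary}\label{cor:missing}
If a $p$-Sylow subgroup $S$ of $G$ is not cyclic, infinitely many indecomposable
$k[G]$-modules lie outside $\Indec^{Hdg}(k[G])\cup\Indec^{dR}(k[G])$.
\end{Corollary}

\begin{proof}
The group $S$ has a quotient $\langle\sigma,\tau\rangle\cong\ZZ/p\times\ZZ/p$. Let
it act on the Kronecker module $N_j:=k[T]_{\deg<j}\oplus k[T]_{\deg\le j}$ by
$\sigma_0(f,g)=(0,f)$ and $\tau_0(f,g)=(0,Tf)$. Every endomorphism of $N_j$ acts
by a scalar on the $j$-dimensional top of $N_j$. So $N_j$ is indecomposable of
width at least $j$, and for large $j$ it lies in neither set
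$\Indec^\star(k[S])$. Some indecomposable summand of $\Ind_S^GN_j$ has $N_j$ as a
summand of its restriction to $S$. It has dimension greater than $j$ and lies in
neither set $\Indec^\star(k[G])$.
\end{proof}

\begin{Proposition}\label{prop:parameters}
All indecomposable $k[G]$-modules of dimension $n$ and width at most $r$ occur in
a family over a variety of dimension at most $r\cdot\#G\cdot n$.
\end{Proposition}

\begin{proof}
Let $Z$ be any conjugation-stable set of such modules in the variety
$\Hom(G,\Gl_n)$. We prove the claim for $Z$ by noetherian induction on its
closure. Let $Y$ be an irreducible component of the closure; it is stable under
$\Gl_n$. Choose a point $\rho\in Z$ in the open subset $Y^\circ\subset Y$ where $Y$
is smooth and the dimension of the endomorphism ring is minimal. Let $N$ be the
corresponding module, $E:=\End_{k[G]}(N)$ and let $J$ be the radical of $E$, so
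that $E=k\oplus J$. The tangent space $T_\rho Y$ lies in
$W:=\prod_{g\in G}\End_k(N)$. It contains the image of the differential of the
orbit map,
\[
B:=\{([\rho(g),f])_g:f\in\End_k(N)\}.
\]
Over $Y^\circ$ the endomorphism rings form a vector bundle. Hence every $e\in E$
extends to the first order deformation of $N$ given by any $\xi\in T_\rho Y$.
This means that $[e,\xi]\in B$. Therefore
\[
B\subset T_\rho Y\subset W':=\{\xi\in W:[J,\xi]\subset B\},\qquad
[J,W']\subset B.
\]

Choose a composition series $(N_i)$ of the $E$-module $N$. The subspaces
$\Hom_k(N/N_i,N)$ filter $\End_k(N)$, with $n$ graded pieces isomorphic to $N$.
For $e\in J$ the operator $[e,-]$ acts on each piece as $e$. Thus $W'$ has a
filtration with $\#G\cdot n$ graded pieces, each of which is an $E$-submodule
$U\subset N$. Since $\dim U/JU\le r$, we obtain
\[
\dim T_\rho Y/B\le\dim W'/[J,W']\le r\cdot\#G\cdot n.
\]
Take a smooth irreducible locally closed $T\subset Y$ through $\rho$ whose tangent
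space is complementary to $B$. The map $\Gl_n\times T\to Y$ is smooth at
$(1,\rho)$, so its image contains a dense open subset of $Y$. We remove this
image from $Z$ and apply the induction hypothesis.
\end{proof}

\section{Holomorphic differentials}\label{sec:holo}
In this section $H:=\ZZ/p\times\ZZ/p$ if $p>2$, and $H:=\ZZ/4\times\ZZ/2$ if $p=2$.
Here and in Section~\ref{sec:dR}, implied constants depend only on $p$.

\begin{Theorem}\label{thm:holo}
For every $n\ge2$ there are a family of formulas $(\Psi_\phi)_{\phi\in k^{n-1}}$
and $H$-extensions $L_\phi$ with $d_{L_\phi}=O(n)$ such that
$\Omega^{\log}_{L_\phi}$ singles out $\phi$.
\end{Theorem}

Let $v$ be the valuation on an algebraic closure of $K$ with $v(\eps)=1$, and put
$\iota:=v(x)=p^{-2}$.

\begin{Lemma}\label{lem:tower}
Let $L=K(t_1,\ldots,t_r)$, where $t_i^p-t_i\in K(t_1,\ldots,t_{i-1})$ and
$v(t_i)=-A_i-\iota p^{-i}$ with positive integers $A_i$. Put
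$\mc L:=x^{-1}\mf m_L$. Then $[L:K]=p^r$ and
\[
\mc L=\bigoplus_{0\le e_i<p}\eps^{e_1A_1+\ldots+e_rA_r}\,\mc O_K\cdot
t_1^{e_1}\cdots t_r^{e_r}.
\]
If $L$ is an $H$-extension, then $\Omega_L^{\log}\cong\mc L$ as $k[H]$-modules and
$d_L=O(\sum A_i)$.
\end{Lemma}

\begin{proof}
The valuations of the monomials are distinct modulo $\iota\ZZ=v(K^\times)$, and
$0\le\sum e_ip^{-i}<1$. This gives the first two claims. Transitivity of the
different yields
\[
\ord_L(dx/x)=-(p-1)\sum_i\ord_L(t_i)=(p-1)\sum_i(p^{r+2}A_i+p^{r-i})
\equiv-1\pmod{p^r}.
\]
This bounds $d_L$ and shows that $\Omega_L^{\log}=x^j\mf m_L\,dx/x$ for some $j$.
\end{proof}

We identify $\phi\in k^{n-1}$ with the polynomial
$\sum_{i<n}\phi_i\eps^i$, where $\phi_0:=1$. The extensions $L_\phi$ will be built
from
\[
u:=(\eps^b\phi)^{-1},\qquad w:=\eps u^{-\ell},
\]
where $b\ge n$ and $\ell\ge1$ are integers independent of $\phi$. Thus $v(u)=-b$
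and $v(w)=\ell b+1$. Write $\mc L_\phi:=x^{-1}\mf m_{L_\phi}$. In the rest of this
section, definable subspaces of powers of $\mc L_\phi$ are always defined by
formulas independent of $\phi$. For $h\in\{u,w\}$, call an integer $\nu$
\emph{$h$-good} if there is a definable subspace of $\mc L_\phi^2$ such that:
\begin{itemize}
\item it contains $(c,hc)$ for every $c\in K$ with $v(c)=\nu$,
\item all its elements $(c,c')$ lie in $K^2$ and satisfy
$v(c'-hc)\ge\nu+v(h)+n$.
\end{itemize}

\begin{Lemma}\label{lem:graph}
Suppose that there is a bounded interval $I$ of length at least $3b$ such that:
\begin{enumerate}
\item every integer $\nu$ with $\nu,\nu-b\in I$ is $u$-good,
\item every class modulo $b$ contains a $w$-good $\nu$ with $\nu,\nu+v(w)\in I$.
\end{enumerate}
Then there is a family of formulas for which each $\mc L_\phi$ singles out $\phi$.
\end{Lemma}

\begin{proof}
Put $m_{i,j}:=\eps^iu^{-j}$, so that $v(m_{i,j})=i+jb$. Consider the graph whose
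vertices are the pairs of integers $(i,j)$ with $0\le i\le2b$ and $i+jb\in I$. Join
a vertex $(i,j)$ to a vertex $(i,j-1)$ if $i+jb$ is $u$-good, and to a vertex
$(i+1,j+\ell)$ if $i+jb$ is $w$-good. Along these edges $m_{i,j}$ is multiplied by
$u$ and by $w$ respectively. By~(1) all vertices with a given $i$ are connected,
and by~(2) there is an edge from $i$ to $i+1$ for each $i<2b$. So the graph is
connected. Fix $s\in\ZZ$ with $[sb,sb+2b]\subset I$.

The formula $\Psi_\psi$ has an unknown $c_{i,j}$ for each vertex, and $c_{0,s}$ is
marked. For each edge we require the pair of unknowns at its ends to lie in the
corresponding definable subspace. We add one equation depending on $\psi$:
\begin{equation}\label{eqn:closing}
c_{0,s+1}=\sum_{i<n}\psi_i\,c_{b+i,s}.
\end{equation}
The elements $m_{i,j}$ solve $\Psi_\phi$ in $\mc L_\phi$. Hence
$\Psi_\phi(\mc L_\phi)$ contains an element of valuation $sb$.

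Now take a solution of $\Psi_\psi$ in $\mc L_\phi$, where $\psi\ne\phi$. By
connectedness, all the quotients $c_{i,j}/m_{i,j}\in K$ are congruent to
$q:=c_{0,s}/m_{0,s}$ modulo $\eps^n\mc O_K$. Dividing~\eqref{eqn:closing} by
$m_{b,s}$ we get $v(q\cdot(\phi-\psi))\ge n$. Since $v(\phi-\psi)\le n-1$, this gives
$v(c_{0,s})\ge sb+1$. The same bound then holds on
$\sum_{\psi\ne\phi}\Psi_\psi(\mc L_\phi)$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:holo} -- the case $p>2$}
Put
\[
b:=(2p+1)n,\qquad\ell:=7p-5,\qquad a:=(7p+4)n,\qquad\delta:=2pn-1.
\]
These numbers are chosen so that
\begin{equation}\label{eqn:numbers}
\begin{gathered}
v(w)=(2p-1)a-b-\delta,\qquad a\equiv(p+1)n\pmod b,\\
\delta+n\le b,\qquad b+2\delta+n\le a.
\end{gathered}
\end{equation}
Let $f:=x^{-1}\eps^{-p^2a}$ and $L_\phi:=K(y,y_1)$, where
\[
y^p-y=f,\qquad y_1^p-y_1=u^pf+w^pf^2.
\]
Then $v(y)=-pa-\iota/p$. The element $z:=y_1-uy-wy^2$ satisfies
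\[
z^p-z=\bigl(u-u^p-2w^pf+(w-w^p)y\bigr)\cdot y.
\]
Since $v(w)\ge(p+1)a$, the bracket has valuation $-pb$. Hence
$v(z)=-(a+b)-\iota/p^2$, and Lemma~\ref{lem:tower} applies to $(y,z)$. So $L_\phi$
is an $H$-extension with $d_{L_\phi}=O(n)$, the generators of $H$ being
\[
\sigma:(y,y_1)\mapsto(y+1,y_1),\qquad\tau:(y,y_1)\mapsto(y,y_1+1).
\]
An element $\sum_{i,j<p}c_{ij}z^iy^j$ lies in $\eps^r\mc L_\phi$ if and only if
$v(c_{ij})\ge r+i(a+b)+jpa$ for all $i,j$. Put
\[
\mc N_r:=\eps^r\mc L_\phi\cap\bigl(K(y)+K(y)z\bigr).
\]
Inside $\mc L_\phi$ we have $\mc N_0=\ker\tau_0^2$ and
$\mc N_{a+b}=\tau_0(\ker\tau_0^3)$. So $\mc N_r$ is definable for $r\in\{0,a+b\}$.
For these two values of $r$ we consider three definable sets of pairs $(c,c')$ of
$H$-invariant elements.

(A) \emph{There is $F\in\mc N_r$ with $\tau_0F=c$ and $\sigma_0F=-c'$.} The
equations say that
\[
F\in cy_1-c'y+K=cz+wcy^2+(uc-c')y+K.
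\]
Thus (A) holds if and only if $v(c)\ge r+a+b+\delta$ and $v(uc-c')\ge r+pa$. Hence
all integers in the following interval are $u$-good:
\[
I_r:=[\,r+a+b+\delta,\ r+pa+b-n\,].
\]

(B) \emph{There is $F\in\mc N_r$ with $\sigma_0\tau_0F=c$ and $\sigma_0^2F=-2c'$.}
The equations say that $F\in(cy+e)y_1-c'y^2+Ky+K$ for some $e\in K$, that is,
\[
F\in(cy+e)z+wcy^3+(uc+we-c')y^2+Ky+K.
\]
For $p=3$ the term $wcy^3$ lies in $Ky+K$ and can be omitted. If (B) holds, then
$v(e)\ge r+a+b$ and $v(uc+we-c')\ge r+2pa$, so $v(uc-c')\ge r+2pa-\delta$.
Conversely, taking $e=0$ we see that $(c,uc)$ satisfies (B) whenever
$v(c)\ge r+(p+1)a+b+\delta$. This gives another interval of $u$-good integers:
\[
I'_r:=[\,r+(p+1)a+b+\delta,\ r+2pa+b-\delta-n\,].
\]

(C) \emph{There is $F\in\mc N_r$ with $\tau_0F=c$ and $\sigma_0^2F=-2c'$.} Now
$F\in cz+(wc-c')y^2+Ky+K$. Thus (C) holds if and only if $v(c)\ge r+a+b$ and
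$v(wc-c')\ge r+2pa$. This gives an interval of $w$-good integers:
\[
I''_r:=[\,r+a+b,\ r+a+b+\delta-n\,].
\]

Let $I:=[a+\delta,(2p+1)a+b]$. By~\eqref{eqn:numbers}, consecutive members of the
list $I_0$, $I_{a+b}$, $I'_0$, $I'_{a+b}$ overlap. Their union therefore contains
$[a+b+\delta,(2p+1)a+b]$, which is condition~(1) of Lemma~\ref{lem:graph}. Each
$I''_r$ contains $(2p-1)n$ consecutive integers, and the two intervals differ by
the shift $a+b\equiv(p+1)n\pmod b$. So together they meet every class modulo
$b=(2p+1)n$. Both $I''_r$ and $I''_r+v(w)=[r+2pa-\delta,r+2pa-n]$ lie in $I$. This
is condition~(2). \qed

\subsection*{Proof of Theorem~\ref{thm:holo} -- the case $p=2$}
Put $b:=n$, $\ell:=22$ and
\[
A_1:=12n+2,\qquad A_2:=28n+2,\qquad A_3:=15n+1.
\]
Let $f:=x^{-1}\eps^{-2A_1}$ and $\lambda:=w^{-1}$. Elements of $k((\eps))$ are
squares in $K$, so we may define $\kappa,\theta\in K$ by $\kappa^2=(u^2+u)\lambda$
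and $\theta:=u\lambda+\kappa$. Then $\theta^2+\theta=u^2(\lambda^2+\lambda)+\kappa$.
Let $L_\phi:=K(y,y_1,y_2)$, where
\[
y^2+y=f,\qquad y_1^2+y_1=\lambda^2f,\qquad y_2^2+y_2=fy+\theta^2f.
\]
For $t:=y_1+\lambda y$, $\beta:=u+wy$ and $z:=y_2+\theta y+\beta t$ we compute
\[
t^2+t=(\lambda^2+\lambda)y,\qquad z^2+z=(\beta^2+\beta)t+(\kappa+y+wy^2)y.
\]
We have $v(y)=-A_1-\iota/2$, and hence $v(t)=-A_2-\iota/4$, $v(wy)>n$ and
$v(\beta)=-n$. The two terms of $z^2+z$ have valuations $-30n-2-\iota/4$ and
$-24n-4-\iota$. Thus $v(z)=-A_3-\iota/8$, and Lemma~\ref{lem:tower} applies to
$(y,t,z)$. So $L_\phi$ is an $H$-extension with $d_{L_\phi}=O(n)$, the generators
of $H$ being
\[
\rho:(y,y_1,y_2)\mapsto(y+1,y_1,y_2+y),\qquad
\tau:(y,y_1,y_2)\mapsto(y,y_1+1,y_2).
\]
Put $\sigma:=\rho^2$ and $\mf a_r:=\eps^r\mc L_\phi\cap K(y)$. Note that
$\mf a_r\cap K=\eps^r\mc O_K$ and $\rho_0\mf a_r=\eps^{r+A_1}\mc O_K$.

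Write $g\rightsquigarrow g'$ if $g$ and $g'$ are fixed by $\sigma$ and $\tau$, and
$(g,g')=(\sigma_0F,\tau_0F)$ for some $F\in\mc L_\phi$. The equations say that
$F\in gz+(g'+\beta g)t+K(y)$. Therefore
\[
g\rightsquigarrow g'\quad\Longleftrightarrow\quad
g\in\mf a_{A_3}\ \textrm{ and }\ g'\in\beta g+\mf a_{A_2}.
\]
In particular $\mf a_{A_3}$ and $\mf a_{A_2}$ are definable. If $A_3\le r\le A_2$
and $\mf a_r$ is definable, then so is
\[
\mf a_{r+n}=\{g:g\rightsquigarrow g'\textrm{ for some }g'\in\mf a_r\}.
\]
Given an integer $\nu\in[A_3,A_2]$, we may thus choose $r'\le\nu\le r$ in
$[A_3,A_2]$ with $r-r'\le n$, such that $\mf a_{r'}$ and $\mf a_r$ are definable.
Then the set
\[
\{(g,g'):g\in\mf a_{r'},\ g'\in\beta g+\mf a_r\}
=\{(g,g'):g\in\mf a_{r'},\ g'\in ug+\mf a_r\}
\]
is definable; the equality holds because $v(\beta-u)>n$. Its $H$-invariant
elements show that $\nu$ is $u$-good. Its image under $\rho_0$ shows that
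$\nu+A_1$ is $u$-good. Since $A_3+A_1\le A_2$, all integers in
$I:=[A_3,A_1+A_2]$ are $u$-good.

Finally, consider the pairs $(c,\rho_0g)$ with $c$ invariant under $H$ and
$c\rightsquigarrow g$. As $\rho_0\beta=w$, these are exactly the pairs
$(c,c')\in K^2$ with $v(c)\ge A_3$ and $v(c'-wc)\ge A_1+A_2$. Hence every integer
$\nu\in[15n+1,17n+3]$ is $w$-good, and it satisfies $\nu,\nu+v(w)\in I$. We
conclude by Lemma~\ref{lem:graph}. \qed

\section{The de Rham cohomology}\label{sec:dR}
The covers of this section serve both cohomology theories. We consider a group
$H$ with a subgroup $V\cong(\ZZ/p)^r$ and an element $\gamma\in k[H]$, in the four
cases below. The constants $\kappa,\kappa'$ are used in the proof of
Proposition~\ref{prop:xi}. Note that always $\kappa+\kappa'<1$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
&\star&H&r&\kappa&\kappa'\\\hline
\textrm{(a)}&Hdg&(\ZZ/p)^r&2\textrm{ or }3&1-p^{1-r}&p^{-r}\\
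\textrm{(b)}&dR&(\ZZ/p)^3&3&1-1/p&1/p^2\\
\textrm{(c)}&dR&(\ZZ/p)^2,\ p>2&2&1/p&1/p\\
\textrm{(d)}&dR&\ZZ/4\times\ZZ/2,\ p=2&2&1/2&2/5
\end{array}
\]
In cases (a)--(c) we have $V=H$ and put $\gamma:=1$. In case (d) we put
$\gamma:=1+\rho$, where $\rho\in H$ has order $4$. Fix a basis
$h_0,\ldots,h_{r-1}$ of $V$, with $h_0=\rho^2$ in case~(d). Let
$\chi_i:V\to\FF_p$ be the dual basis and
\[
\alpha_i:=\sum_{h\in V}\chi_i(h)\,h\gamma\in k[H].
\]
For a $k[H]$-module $M$ put $\ol M:=M/\tr_VM$. For $y,y'\in\ol M$ and $1\le i<r$
write $y\to_iy'$ if there is $s\in\ol M$ with
\[
\alpha_0s=y',\qquad\alpha_is=y,\qquad\alpha_js=0\ \textrm{ for }j\ne0,i.
\]
If $r=2$, define for $\lambda\in k$ an increasing chain of subspaces of $\ol M$ by
$\Phi_\lambda^0(M):=0$ and
\[
\Phi_\lambda^{j+1}(M):=\{y:y\to_1\lambda y+y'\textrm{ for some }
y'\in\Phi^j_\lambda(M)\}.
\]
Let $\Phi_\lambda(M)$ be its union. We say that $M$ has \emph{type $(\lambda,n)$} if
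\[
\Phi_\lambda(M)\not\subset\Phi^n_\lambda(M)+\sum_{\lambda'\ne\lambda}\Phi_{\lambda'}(M).
\]
As before, a direct sum has this type if and only if one of its terms does, and
a finite dimensional module has it for only finitely many $\lambda$. A module of
type $(\lambda,n)$ has dimension greater than $n$, because the chain is constant
from its first repetition on.

\begin{Theorem}\label{thm:dR}
Let $n\ge1$ and assume one of the cases \textup{(a)--(d)}.
\begin{enumerate}
\item If $r=3$, there are a family of formulas $(\Psi_\phi)_{\phi\in k^n}$ and
$H$-extensions $L_\phi$ with $d_{L_\phi}=O(n)$ such that $\mc M^\star(L_\phi)$
singles out $\phi$.
\item If $r=2$, then for every $\lambda\in k\setminus\FF_p$ there is an
$H$-extension $L$ with $d_L=O(n)$ such that $\mc M^\star(L)$ has type
$(\lambda,n)$.
\end{enumerate}
\end{Theorem}

\noindent Both parts follow from one computation.

\begin{Pro position}
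\end{Pro position}
```

The last two lines above are a typing slip; the paper continues from "Both parts follow from one computation." as follows, and those two lines should be deleted.

```latex
\begin{Proposition}\label{prop:xi}
Let $b_1,\ldots,b_{r-1}\in k[[\eps]]$ be such that $1,b_1(0),\ldots,b_{r-1}(0)$ are
linearly independent over $\FF_p$. Then there are an $H$-extension $L$ with
$d_L=O(n)$, an $R$-submodule $B\subset\ol{\mc M^\star(L)}$ and an element
$\xi\in\ol{\mc M^\star(L)}$ such that:
\begin{enumerate}
\item if $y\to_iy'$, then $y'-b_iy\in B$,
\item if $y\in R\xi$, then $y\to_ib_iy$,
\item $\eps^n\xi\notin B$, but $\xi$ is killed by some power of $\eps$.
\end{enumerate}
\end{Proposition}

\begin{proof}
\emph{The extension.} Let $q:=p^r$. Put $e:=0$ if $\star=Hdg$ and $e:=1$ if
$\star=dR$. Define $\beta_i\in R$ by $\beta_0:=1$ and $\beta_i^{p^e}=-b_i$ for
$i\ge1$. The additive polynomial
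\[
P(T):=\prod_{\beta\in\sum\FF_p\beta_i}(T-\beta)\in R[T]
\]
has degree $q$, and its derivative is a unit $c\in R^\times$. In cases (a)--(c)
let $K_1:=K$ and $f:=x^{-m}$, where $m>0$ is prime to $p$. In case (d) let
$K_1:=K(t)$, where $t^2+t=x^{-l}$ with $l>0$ odd, and put $f:=tP(t)$, $m:=5l$. In
all cases $\ord_{K_1}(f)=-m$. Let
\[
L:=K_1(z),\qquad P(z)=f.
\]
Then $[L:K_1]=q$, $\ord_L(z)=-m$, and $L/K_1$ has Galois group $V$, acting by
$h_iz=z+\beta_i$. Such extensions belong to the class of one-dimensional
extensions of Elder~\cite{El}. For $r=2$ and constant $\beta_1$ they are, up to
scaling, the local covers used in~\cite{Ga}. In case (d) we have $P(t)\in K$, so
$\rho:(t,z)\mapsto(t+1,z+t)$ is an automorphism of $L/K$. It commutes with $V$ and
$\rho^2=h_0$. Thus $L$ is always an $H$-extension, and $d_L=O(m)$.

Write $\tr:=\tr_V$ and $\mc M:=\mc M^\star(L)$. Elements of $R$ are $p$-th powers
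in $K$. Hence $dz=c^{-1}df$ lies in $\Omega_{K_1}$, and
$\ord_{K_1}(dz)=\ord_L(dz)=-m$. By Euler's lemma \cite[III, \S6]{Se},
$\tr(z^i)=0$ for $0\le i<q-1$ and $\tr(z^{q-1})=c$. Dividing $T^i$ by $P(T)$ with
remainder, we deduce that $\tr(z^i)\in R$ for $i\le2q-2$. Put
\[
\Theta_j:=\sum_{i=0}^{r-1}\beta_i^{p^j}\alpha_i\in R[H]\qquad(0\le j<r).
\]
The Moore matrix $(\beta_i^{p^j})$ is invertible over $R$. For $y$ in $L$ or in
$\Omega_L$ we have
\begin{equation}\label{eqn:Theta}
\Theta_jy=\sum_{h\in V}(hz-z)^{p^j}h\gamma y
=\tr(z^{p^j}\gamma y)-z^{p^j}\tr(\gamma y).
\end{equation}
Let $g$ be the least power of $\eps$ with $\ord_{K_1}(g)>\kappa m$. Put
\[
\eta:=g\,dz,\qquad\xi:=[0,\eta],\qquad B:=\Theta_e\ol{\mc M}.
\]
Here $\eta\in\Omega_L^{\log}$, because $\kappa\ge1/q$. Property~(1) is clear, since
$\Theta_e=\alpha_0-\sum_{i\ge1}b_i\alpha_i$.

\emph{Proof of (2).} For each $j\ne e$ we find $s_j\in\ol{\mc M}$ such that
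$\Theta_es_j=0$ and
\[
\Theta_is_j=0\ \ (i<j),\qquad\Theta_js_j\in R^\times\xi,\qquad
\Theta_is_j\in R\xi\ \ (i>j).
\]
If $j>e$, we are in case (a) or (b), and we take $s_j:=[0,z^{q-1-p^j}\eta]$. This
is defined because $\kappa\ge1-p^j/q$. By~\eqref{eqn:Theta} we have
$\Theta_is_j=\tr(z^{q-1-p^j+p^i})\,\xi$, as required. If $j=0$ and $e=1$, choose
$y\in L$ with $\tr(\gamma y)=\tr_H(y)=g$ and take $s_0:=[y,0]$. Since
$\kappa\ge1/p$, we have $gz^{p^i}\in\mf m_L$ for $i<r$. So in $\ol{\mc M}$
\[
\Theta_is_0=-[gz^{p^i},0]=[0,g\,d(z^{p^i})],
\]
which is $\xi$ for $i=0$ and zero otherwise.

It follows that every element of $(R\xi)^r$ whose coordinate with index $e$
vanishes has the form $(\Theta_js)_j$. By the invertibility of the Moore matrix,
every $(y_i)\in(R\xi)^r$ with $y_0=\sum_{i\ge1}b_iy_i$ has the form
$(\alpha_is)_i$. This proves~(2).

\emph{Proof of (3).} By~\eqref{eqn:trace}, $\tr\mc M$ is the image of
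$K_1\oplus\Omega_{K_1}^{\log}$. Hence a power of $\eps$ kills $\xi$. Suppose that
$\eps^n\xi=\Theta_e[y,\omega]$ in $\ol{\mc M}$, and write $Z:=z^{p^e}$.
By~\eqref{eqn:Theta} there are $a,a'\in K_1$ and $\omega'\in\Omega_{K_1}^{\log}$
such that $a+Za'\in\mf m_L$ and
\[
\partial(a+Za')=\tr(Z\gamma\omega)-Z\tr(\gamma\omega)+\omega'-\eps^n\eta.
\]
Since $q\nmid\ord_L(Z)$, we have $a\in\mf m_{K_1}$. Moreover $\partial Z=0$, and
$1,Z$ are linearly independent over $K_1$. Comparing coefficients, we find
\[
\eps^n\eta\in\tr(Z\gamma\omega)+\Omega_{K_1}^{\log}.
\]
We claim that $\ord_{K_1}\tr(Z\gamma\omega)\ge-\kappa'm$. In cases (a)--(c) we
have $\kappa'=p^e/q$, and this is~\eqref{eqn:trace}. In case (d) we have
$\rho(z^2)=z^2+t^2$, so
\[
\tr(z^2\gamma\omega)=(1+\rho)\tr(z^2\omega)+t^2\tr(\rho\omega).
\]
The two terms have orders at least $-m/2+l$ and $-2l$. Both bounds are at least
$-2m/5$, which proves the claim. Consequently
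\[
-\kappa'm\le\ord_{K_1}(\eps^n\eta)\le(\kappa-1)m+2p^2(n+1).
\]
As $\kappa+\kappa'<1$, we can choose $m=O(n)$ for which this is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dR}]
(1) Fix $\lambda_1,\lambda_2\in k$ with $1,\lambda_1,\lambda_2$ linearly
independent over $\FF_p$. Let $\Psi_\psi(M)$ be the preimage in $M$ of the set of
those $y_0\in\ol M$ for which there are $y_1,\ldots,y_n\in\ol M$ with
\[
y_i\to_1\lambda_1y_i+y_{i+1}\quad(0\le i<n),\qquad
y_0\to_2\lambda_2y_0+\sum_{i=1}^n\psi_iy_i.
\]
This is a family of formulas, since a congruence modulo $\tr_VM$ is an equation
with one more unknown. Apply Proposition~\ref{prop:xi} to $b_1:=\lambda_1+\eps$
and $b_2:=\lambda_2+\sum_{i=1}^n\phi_i\eps^i$. For $\psi=\phi$ the elements
$y_i:=\eps^i\xi$ form a solution. For $\psi\ne\phi$, any solution satisfies
$y_i\equiv\eps^iy_0\pmod B$, hence $\sum_i(\phi_i-\psi_i)\eps^iy_0\in B$, and so
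$\eps^ny_0\in B$. Therefore $\xi$ is not a sum of such elements $y_0$.

(2) Take $b_1:=\lambda+\eps$ and write $\mc M:=\mc M^\star(L)$. Since a power of
$\eps$ kills $\xi$, we have $\xi\in\Phi_\lambda(\mc M)$. By induction on $j$,
$(b_1-\lambda')^j\,\Phi^j_{\lambda'}(\mc M)\subset B$ for all $\lambda'\in k$. If
$\lambda'\ne\lambda$, then $b_1-\lambda'$ is a unit. Thus $\eps^n$ maps
$\Phi^n_\lambda(\mc M)+\sum_{\lambda'\ne\lambda}\Phi_{\lambda'}(\mc M)$ into $B$, and
this space does not contain $\xi$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}
The passage from the small groups of Sections~\ref{sec:holo} and~\ref{sec:dR} to
$G$ is provided by the following result. It replaces the patching argument
of~\cite[Section~6]{Ga} and keeps track of dimensions.

\begin{Proposition}\label{prop:realization}
Let $H\ne1$ be a quotient of a $p$-subgroup of $G$. There are a $p$-subgroup
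$\widetilde H\subset G$, a surjection $\widetilde H\to H$ with kernel $Q$ and an
integer $C$ with the following property. For every $H$-extension $L$, the
$k[H]$-module $\mc M^\star(L)$ is a direct summand of a sum
$\bigoplus_i\tr_QN_i$, where each $N_i$ is either an indecomposable projective
$k[G]$-module or a member of $\Indec^\star(k[G])$ of dimension at most
$C\cdot d_L$.
\end{Proposition}

\begin{proof}[Proof of Main Theorem]
Part~(1) follows from Theorem~\ref{thm:width}, Proposition~\ref{prop:parameters}
and Corollary~\ref{cor:missing}.

Suppose that a subgroup of $S$ has a quotient $H$ covered by
Theorem~\ref{thm:holo} (with $\star=Hdg$) or by Theorem~\ref{thm:dR}~(1). We show
that $\mu_G^\star$ grows linearly. Recall that $\Omega_L^{\log}$ is a summand of
$\mc M^{Hdg}(L)$. By Proposition~\ref{prop:realization} there is an integer $C'$
such that for every $e\ge1$ we have a family of formulas
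$(\Psi_\phi)_{\phi\in k^e}$ with the following property. Each $\phi$ is singled out
by $\tr_QN$ for some indecomposable $N$, which is projective or is a member of
$\Indec^\star(k[G])$ of dimension at most $C'e$. All these modules occur in a family
$(N_t)_{t\in T}$ with $\dim T=\mu_G^\star(C'e)$. Consider the set
\[
\{(t,\phi)\in T\times k^e:\tr_QN_t\textrm{ singles out }\phi\}.
\]
It is constructible by Chevalley's theorem. Indeed, the condition is of first
order, because a sum of subspaces of $N_t$ is the sum of at most $\dim N_t$ of
them. This set maps onto $k^e$ and has finite fibers over $T$. Hence
$\mu_G^\star(C'e)\ge e$. Since $\mu_G^\star$ is non-decreasing, it grows linearly.

If $S$ is not cyclic, it has a quotient $(\ZZ/p)^2$. A $p$-group that cannot be
generated by two elements has a quotient $(\ZZ/p)^3$. A non-abelian $2$-group
whose abelianization has order $4$ is dihedral, semidihedral or generalized
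quaternion \cite[Theorem~5.4.5]{Go}. So if $p=2$ and $k[G]$ is wild, the
abelianization of $S$ is non-cyclic of order at least $8$, and $S$ has a quotient
$(\ZZ/2)^3$ or $\ZZ/4\times\ZZ/2$. This proves~(3) and the ``if'' part of~(2). If
$k[G]$ is not wild, then $\mu_G^{Hdg}\le1$.

It remains to prove~(4). If $S$ has a quotient $(\ZZ/p)^3$, then $\mu_G^\star$ is
unbounded, and~(4) follows. Otherwise $S$ has a quotient $H$ covered by
Theorem~\ref{thm:dR}~(2). Fix $n\ge\#G$. For every $\lambda\in k\setminus\FF_p$,
Proposition~\ref{prop:realization} gives an indecomposable $N_\lambda$ such that
$\tr_QN_\lambda$ has type $(\lambda,n)$. Then $\dim N_\lambda>n$, so $N_\lambda$ is
not projective. Hence $N_\lambda\in\Indec^\star(k[G])$, and its dimension is
bounded independently of $\lambda$. Each isomorphism class occurs for only
finitely many $\lambda$. Thus infinitely many classes have the same dimension,
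which is greater than $n$.
\end{proof}

To prove Proposition~\ref{prop:realization} we need three lemmas. The first one
is Witt's solution of embedding problems~\cite{Wi}, with a bound for the
different.

\begin{Lemma}\label{lem:embedding}
Let $H_1\to H$ be a non-split central extension of $p$-groups with kernel
$\FF_p$. Every $H$-extension $L$ embeds, compatibly with $H_1\to H$, in an
$H_1$-extension $L_1$ with $d_{L_1}\le2p^2d_L$.
\end{Lemma}

\begin{proof}
Let $c:H\times H\to\FF_p$ be a cocycle defining $H_1$. The inverse different
contains an element $\theta$ of trace $1$. Put
\[
b_g:=\sum_{h\in H}c(g,h)\,gh\theta,\qquad F:=-\sum_{h\in H}(b_h^p-b_h)\,h\theta.
\]
Then $b_g+gb_h-b_{gh}=c(g,h)$ and $gF-F=b_g^p-b_g$. Let $y^p-y=F$. If $y$ were in
$L$, then $c$ would be the coboundary of the $\FF_p$-valued cochain $b_g-gy+y$. So
$L_1:=L(y)$ has degree $p$ over $L$, and the lifts $y\mapsto y+b_g$ of the
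elements $g\in H$ identify its Galois group over $K$ with $H_1$. Since
$\ord_L(F)\ge-(p+1)d_L$, we get
$d_{L_1}\le pd_L+(p-1)((p+1)d_L+1)\le2p^2d_L$.
\end{proof}

\begin{Lemma}\label{lem:size}
If $H$ is a $p$-group and $L$ is an $H$-extension, then $\mc M^\star(L)$ is the
direct sum of a free module and a module $M_0$ of dimension at most
$2(\#H)^3d_L$.
\end{Lemma}

\begin{proof}
Write $\mc M:=\mc M^\star(L)$. Elements whose traces form a basis of $\tr_H\mc M$
generate a free direct summand. Its complement $M_0$ is killed by $\tr_H$, so the
socle of $M_0$ is the Tate cohomology group $\widehat H^0(H,\mc M)$. Embedding
$M_0$ in its injective hull, we get
$\dim M_0\le\#H\cdot\dim\widehat H^0(H,\mc M)$. As $L$ is a free $k[H]$-module,
\eqref{eqn:local} gives
\[
\dim\widehat H^0(H,\mc M)\le
\dim\widehat H^0(H,\Omega_L^{\log})+\dim H^1(H,\mf m_L).
\]
Both groups on the right are subquotients of a free $\mc O_K$-module of rank
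$(\#H)^2$. They are killed by $\tr_H\mc O_L$, which contains $x^{d_L}$.
\end{proof}

The last lemma is a standard application of Krasner's lemma.

\begin{Lemma}\label{lem:curve}
Let $H\ne1$ be a subgroup of $G$ and let $L$ be an $H$-extension. There are a
connected curve $X$ with a faithful action of $G$ and a point $P\in X(k)$ such
that $G_P=H$ and $L_P\cong L$ equivariantly.
\end{Lemma}

\begin{proof}
Let $s:=\#G$. By Krasner's lemma and weak approximation there is a separable
polynomial of degree $s$ over $k(x)$ which defines prescribed \'{e}tale algebras of
degree $s$ over finitely many completions. At $x=0$ we prescribe $L^{[G:H]}$. At
three other places we prescribe products of separable field extensions of degrees
$(s)$, $(s-1,1)$ and $(2,1,\ldots,1)$. The Galois group is then doubly transitive
and contains a transposition, so it is the full symmetric group on the roots. Let
$X$ be the curve of the splitting field and let $P$ lie over $x=0$. Then
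$L_P\cong L$, and the decomposition group of $P$ is $H$, acting freely on the
roots. An $H$-equivariant bijection between $G$ and the set of roots extends the
action of $H$ on $X$ to a faithful action of $G$, and $G_P=H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
Choose a $p$-subgroup $\widetilde H\subset G$ with a surjection onto $H$ such that
no proper subgroup of $\widetilde H$ maps onto $H$. This surjection is a composite
of central extensions with kernel $\FF_p$, and by minimality none of them splits.
By Lemma~\ref{lem:embedding}, $L$ embeds in an $\widetilde H$-extension
$\widetilde L$ with $d_{\widetilde L}/d_L$ bounded in terms of $G$. The natural map
$\mc M^\star(L)\to\mc M^\star(\widetilde L)$ is injective, and by~\eqref{eqn:trace}
its image is $\tr_Q\mc M^\star(\widetilde L)$. Hence $\mc M^\star(L)$ is a direct
summand of $\tr_QM$, where $M:=\Ind_{\widetilde H}^G\mc M^\star(\widetilde L)$.

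By Lemma~\ref{lem:size}, $M$ is the direct sum of a free module and a module of
dimension at most $C\cdot d_L$, where $C$ depends only on $G$. Let $X$ be the
curve given by Lemma~\ref{lem:curve} for $\widetilde L$. By
Proposition~\ref{prop:decomposition}, every non-projective indecomposable summand
of $M$ is a summand of $H^1_\star(X)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} F.~M. Bleher and M.~Bustos Gonzalez.
\newblock Holomorphic differentials of alternating four covers.
\newblock arXiv:2510.15743, 2025.

\bibitem{BC} F.~M. Bleher and N.~Camacho.
\newblock Holomorphic differentials of Klein four covers.
\newblock \emph{J. Pure Appl. Algebra}, 227, 2023. arXiv:2206.04559.

\bibitem{BD} V.~M. Bondarenko and Yu.~A. Drozd.
\newblock The representation type of finite groups.
\newblock \emph{Zap. Nauchn. Sem. LOMI}, 71:24--41, 1977.

\bibitem{El} G.~G. Elder.
\newblock Galois scaffolding in one-dimensional elementary abelian extensions.
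\newblock \emph{Proc. Amer. Math. Soc.}, 137:1193--1203, 2009.

\bibitem{Ga1} J.~Garnek.
\newblock $p$-group Galois covers of curves in characteristic $p$.
\newblock \emph{Trans. Amer. Math. Soc.}, 376, 2023. arXiv:2201.04861.

\bibitem{Ga2} J.~Garnek.
\newblock $p$-group Galois covers of curves in characteristic $p$ II.
\newblock arXiv:2308.13290, 2023.

\bibitem{Ga} J.~Garnek.
\newblock Indecomposable direct summands of cohomologies of curves.
\newblock arXiv:2410.03319, 2024.

\bibitem{Go} D.~Gorenstein.
\newblock \emph{Finite groups}. Second edition, Chelsea, 1980.

\bibitem{Na} S.~Nakajima.
\newblock Equivariant form of the Deuring--\v{S}afarevi\v{c} formula for
Hasse--Witt invariants.
\newblock \emph{Math. Z.}, 190:559--566, 1985.

\bibitem{Pr} M.~Prest.
\newblock \emph{Model theory and modules}. Cambridge University Press, 1988.

\bibitem{Se} J.-P. Serre.
\newblock \emph{Local fields}. Springer, 1979.

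\bibitem{Wi} E.~Witt.
\newblock Konstruktion von galoisschen K\"orpern der Charakteristik $p$ zu
vorgegebener Gruppe der Ordnung $p^f$.
\newblock \emph{J. Reine Angew. Math.}, 174:237--245, 1936.
\end{thebibliography}
\end{document}
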